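# Sunflower tensors have full slice rank: a short proof by random orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** Karingula and Lovett proved that for $k\ge4$, over any field, every tensor whose support is the $k$-sunflower relation on $\{0,1\}^n$ has slice rank $2^n$. We give a short, self-contained proof with no induction. It applies the leading-term argument of Sawin and Tao to a random sunflower, using orders that depend on that sunflower, and ends with a union bound. The same lemma gives their companion theorem on arithmetic progressions.

## 1. Introduction

Let $\mathbb F$ be a field, let $k\ge2$, and let $X_1,\dots,X_k$ be nonempty finite sets. The *slice rank* $\operatorname{sr}(T)$ of a tensor $T:X_1\times\dots\times X_k\to\mathbb F$, introduced by Tao [7], is the least value of $r_1+\dots+r_k$ over all decompositions

$$T(x_1,\dots,x_k)=\sum_{i=1}^k\sum_{j=1}^{r_i}f_{ij}(x_i)\,g_{ij}(x_{-i}).\tag{1}$$

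Here $x_{-i}$ denotes the inputs other than $x_i$. Slicing along one direction shows that $\operatorname{sr}(T)\le|X_1|$. The *support* of $T$ is the set of tuples where it is nonzero.

View $x=(x_1,\dots,x_k)\in(\{0,1\}^n)^k$ as a $k\times n$ matrix with rows $x_i$. Call $x$ a *sunflower* if every column belongs to

$$\mathcal S_k=\{0^k,e_1,\dots,e_k,1^k\},$$

where $e_i$ is the $i$th unit vector. Equivalently, the sets with indicator vectors $x_1,\dots,x_k$ have equal pairwise intersections. Repeated rows are allowed.

**Theorem 1** (Karingula and Lovett [4, Theorem 1]). *Let $\mathbb F$ be any field, $k\ge4$ and $n\ge0$. If the support of $T:(\{0,1\}^n)^k\to\mathbb F$ is exactly the set of sunflowers, then $\operatorname{sr}(T)=2^n$.*

**Previous work.** The theorem fails for $k=3$, where the tensor of Naslund and Sawin [5] has slice rank at most $(3/2^{2/3})^{n+o(n)}$.

To my knowledge, the only previous proof of Theorem 1 is the one in [4], which is an induction on $n$. In each direction it chooses a basis of slice factors of three types and constructs linear maps that cancel selected types. It then expands products of these maps to recover $k+1$ blocks of $T$. This gives two families of inequalities, which are averaged and combined.

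Sawin and Tao [6, Proposition 4] gave a general lower bound for slice rank in terms of the maximal points of the support, for fixed total orders on the sets $X_i$. See [1, 3] for applications of that bound.

**What is new.** The contribution is a simpler proof of Theorem 1 at full strength. The new idea is to make the orders in the Sawin–Tao argument random, and *correlated with the support point being tested*. It is enough that each input be independent of the order in its own direction. The induction, adapted bases, cancellation maps and block inequalities are then unnecessary.

Sections 2 and 3 contain the whole proof and rely on no outside result. Section 4 derives the other theorem and the two corollaries of [4]. It also gives a sharper bound for tensors that are allowed to vanish on sunflowers with repeated rows.

## 2. A lemma on maximal points

Given a total order $\le_i$ on each $X_i$, write $y\succeq x$ if $y_i\ge_i x_i$ for all $i$. Call $x$ a *maximal point* of $T$ if $T(x)\ne0$ and $T(y)=0$ for every $y\succeq x$ other than $x$.

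**Lemma 2.** *Fix a decomposition (1). Choose a tuple $x$ and total orders $\le_1,\dots,\le_k$ at random, with any joint distribution in which each $x_i$ is uniform on $X_i$ and independent of $\le_i$. Then*

$$\Pr[x\text{ is a maximal point of }T]\le\sum_{i=1}^k\frac{r_i}{|X_i|}.$$

*Proof.* Put $f_i(u)=(f_{i1}(u),\dots,f_{ir_i}(u))\in\mathbb F^{r_i}$. Call $u\in X_i$ an *$i$-pivot* if $f_i(u)$ is not in the span of $\{f_i(v):v>_iu\}$. The vectors $f_i(u)$ at the $i$-pivots are linearly independent, so there are at most $r_i$ of them. The set of $i$-pivots is determined by $\le_i$. Hence $x_i$ is an $i$-pivot with probability at most $r_i/|X_i|$.

By the union bound, it remains to show that if $x$ is a maximal point, then some $x_i$ is an $i$-pivot. This step is the argument of Sawin and Tao. Suppose that no $x_i$ is an $i$-pivot. Then for each $i$ there is a linear relation

$$\sum_{v\ge_i x_i}h_i(v)f_i(v)=0\qquad\text{with }h_i(x_i)=1.$$

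Consider the sum

$$\sum_{y\succeq x}T(y)\,h_1(y_1)\cdots h_k(y_k).$$

It is zero, because each term $f_{ij}g_{ij}$ of (1) contributes zero when we sum over $y_i$. By maximality it also equals $T(x)\neq0$, a contradiction. ∎

## 3. Proof of Theorem 1

Write $\oplus$ for coordinatewise addition modulo 2. Write $<$ for the lexicographic order on $\{0,1\}^n$, so that $u<v$ if $u$ has a 0 and $v$ has a 1 at the first coordinate where they differ.

**A random sunflower.** Choose the $n$ columns of $x$ independently and uniformly from the list

$$e_1,\ \dots,\ e_k,\ \underbrace{1^k,\ \dots,\ 1^k}_{k-2\text{ copies}}.$$

In any two positions $i\ne j$, this list shows $01$ and $10$ once each, and $00$ and $11$ exactly $k-2$ times each. So the $i$th entry of a column is a fair bit, even given whether it equals the $j$th entry. Therefore $x_i$ is uniform on $\{0,1\}^n$ and independent of $x_i\oplus x_j$.

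**The orders.** Put $a=x_1\oplus x_3$ and $b=x_2\oplus x_4$, and define

$$u\ge_1v\iff u\oplus a\le v\oplus a,\qquad\qquad u\ge_2v\iff u\oplus b\le v\oplus b.$$

For $i\ge3$, let $\le_i$ be the lexicographic order. By the previous paragraph, each $x_i$ is uniform and independent of $\le_i$.

**Claim.** *The only sunflower $y\succeq x$ is $x$ itself.*

*Proof.* The condition $y\succeq x$ says that

$$y_1\oplus x_1\oplus x_3\le x_3,\qquad y_2\oplus x_2\oplus x_4\le x_4,\qquad y_i\ge x_i\quad(i\ge3).$$

Suppose $y\ne x$. Let $t$ be the first column in which they differ, and let $\xi$ and $\eta$ be the $t$th columns of $x$ and $y$. The two sides of each inequality agree before coordinate $t$, so the inequality also holds for their $t$th bits. This gives

$$\xi_3=0\Rightarrow\eta_1=\xi_1,\qquad \xi_4=0\Rightarrow\eta_2=\xi_2,\qquad \xi_i=1\Rightarrow\eta_i=1\quad(i\ge3).$$

It follows that $\eta$ agrees with $\xi$ in two positions, at least one of which holds a 1:

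- if $\xi=1^k$, in positions 3 and 4;
- if $\xi=e_1$ or $\xi=e_2$, in positions 1 and 2;
- if $\xi=e_i$ with $i\ge3$, in position $i$ and in position 1 or 2, since $\xi_3=0$ or $\xi_4=0$.

Two such entries determine a member of $\mathcal S_k$: two 1s force $1^k$, while a 1 in position $i$ together with a 0 forces $e_i$. Hence $\eta=\xi$, a contradiction. This proves the claim.

So $x$ is always a maximal point of $T$. For any decomposition (1), Lemma 2 gives $1\le(r_1+\dots+r_k)/2^n$. Together with the trivial upper bound, this proves $\operatorname{sr}(T)=2^n$. ∎

**Relation to the original proof.** Two ingredients have counterparts in [4]. The fact that two entries, one of them a 1, determine a column is what makes the correction terms vanish there. The multiplicities in our list of columns are the weights with which [4] combines its inequalities.

## 4. Further consequences

Nothing in this section is needed for Theorem 1.

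### 4.1 Arithmetic progressions

**Theorem 3** ([4, Theorem 3]). *Let $G$ be a finite abelian group, $\mathbb F$ any field and $k\ge4$. If the support of $T:G^k\to\mathbb F$ is exactly*

$$\{(u,u+d,\dots,u+(k-1)d):u,d\in G\},$$

*then $\operatorname{sr}(T)=|G|$.*

For $k\ge8$, Sawin and Tao [6, Proposition 11] had proved a related obstruction that allows zeros on nonconstant progressions. Below we group the first four inputs into two pairs, as in [4]. Lemma 2 then treats all $k\ge4$ at once, without the separate annihilator lemma and contraction that [4] uses for $k>4$.

*Proof.* Let $N=|G|$ and take any decomposition (1). Regard $T$ as a tensor in the $k-2$ variables

$$(x_1,x_2),\quad(x_3,x_4),\quad x_5,\ \dots,\ x_k.$$

A slice in direction 1 is a sum of $N$ slices in the variable $(x_1,x_2)$, since

$$f(x_1)g(x_2,\dots,x_k)=\sum_{c\in G}\bigl(f(x_1)\mathbf 1_{x_2=c}\bigr)\,g(c,x_3,\dots,x_k).$$

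Directions 2, 3 and 4 are treated in the same way. The regrouped tensor therefore has a decomposition with $N(r_1+r_2),\ N(r_3+r_4),\ r_5,\dots,r_k$ slices in its respective directions.

Any two consecutive terms determine a progression, so $\phi(u,u+d)=(u+2d,u+3d)$ is a bijection of $G^2$. Order the first copy of $G^2$ arbitrarily, and order the second copy so that $\phi$ reverses order. Use arbitrary fixed orders in the remaining directions.

If $x$ and $y$ are progressions with $y\succeq x$, then $(y_1,y_2)$ is both at least and at most $(x_1,x_2)$ in the first order. Hence $y=x$, and every progression is a maximal point.

For a uniformly random progression, each of the $k-2$ variables is uniform. Lemma 2 gives

$$1\le\frac{N(r_1+r_2)}{N^2}+\frac{N(r_3+r_4)}{N^2}+\sum_{i=5}^k\frac{r_i}{N}=\frac{r_1+\dots+r_k}{N}.$$

Thus $\operatorname{sr}(T)\ge N$, and the reverse inequality is trivial. ∎

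### 4.2 Distinct inputs

Suppose the support condition is imposed only on tuples of pairwise distinct inputs, with all other entries arbitrary. The two corollaries of [4] follow by the restrictions given there, since restriction cannot increase slice rank.

- For sunflowers with $n\ge k\ge4$, restrict the $i$th input to vectors with prefix $e_i\in\{0,1\}^k$. The inputs are then distinct, and the prefix columns lie in $\mathcal S_k$. Theorem 1 applies to the remaining coordinates and gives $\operatorname{sr}(T)\ge2^{n-k}$.
- For progressions in $\mathbb F_p^n$, with $p\ge k\ge4$, $p$ prime and $n\ge1$, restrict the $i$th input to vectors with first coordinate $i-1$. These first coordinates are distinct and form a progression. Theorem 3 gives $\operatorname{sr}(T)\ge p^{n-1}$.

If $T$ also vanishes on every non-sunflower, our proof improves $2^{n-k}$ to $(1-o(1))2^n$ for fixed $k$. This covers, for example, any tensor supported exactly on the diagonal and on the sunflowers with distinct rows.

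**Corollary 4.** *Let $k\ge4$. Suppose $T:(\{0,1\}^n)^k\to\mathbb F$ vanishes on every non-sunflower and is nonzero on every sunflower with pairwise distinct rows. Then*

$$\operatorname{sr}(T)\ge\left(1-\binom k2\Bigl(\frac{k-2}{k-1}\Bigr)^{n}\right)2^n.$$

*Proof.* Use the random sunflower and orders of Section 3. By the Claim, $x$ is a maximal point of $T$ whenever its rows are distinct. Two given rows agree in each column independently with probability $(2k-4)/(2k-2)$. So the rows are distinct with probability at least $1-\binom k2\bigl(\frac{k-2}{k-1}\bigr)^n$. Now apply Lemma 2. ∎

Theorem 1 and Corollary 4 concern the set-sunflower relation. The recent work of Bucić, He and Lee [2] on the Erdős–Szemerédi conjecture uses a tester for vector sunflowers, to which, as they note, Theorem 1 does not directly apply.
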